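\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,slashed,hyperref}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\X{\mathcal X}
\def\M{\mathcal M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Masses of Entire Solutions of the Super-Toda System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set of masses of finite energy solutions of the $SU(3)$ super-Toda system on $\R^2$. Jost, Zhou and Zhu showed that the masses lie on an open arc of an ellipse. They conjectured that only the midpoint $(4\pi,4\pi)$ occurs and that every solution extends to the sphere. We prove that every other point of the arc is attained by infinitely many solutions, none of which extends to the sphere. As a consequence, the local blow-up values of the $SU(N+1)$ super-Toda system are not quantized for any $N\ge2$.
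\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric Toda lattices go back to Olshanetsky \cite{O}. Jost, Zhou and Zhu \cite{JZZ} formulated a version with commuting spinor fields, which is a conformally invariant elliptic system. On a planar domain this \emph{super-Toda system} reads
\begin{equation}\label{sT}
\left\{\begin{aligned}
-\Delta u_k&=\sum_{i=1}^N a_{ki}\Big(e^{2u_i}-\frac12e^{u_i}|\psi_i|^2\Big),\\
\slashed D\psi_k&=-e^{u_k}\psi_k,
\end{aligned}\right.\qquad k=1,\dots,N,
\end{equation}
where $(a_{ki})$ is the Cartan matrix of $SU(N+1)$ and $\slashed D$ is the Dirac operator. Its blow-up analysis starts from the \emph{entire solutions}, that is, the smooth solutions on $\R^2$ with finite energy $\sum_i\int(e^{2u_i}+|\psi_i|^4)$, and from their \emph{masses}
\[
\alpha_i=\int_{\R^2}\Big(e^{2u_i}-\frac12e^{u_i}|\psi_i|^2\Big).
\]

The masses are quantized in both of the theories that \eqref{sT} combines. Without spinors, \eqref{sT} is the Toda system. Its entire solutions were classified by Jost and Wang \cite{JW}, see also \cite{LWY}, and for $N=2$ they all have masses $(4\pi,4\pi)$. The local blow-up values of the $SU(3)$ Toda system form a finite set \cite{JLW,LWYZ}. For $N=1$, \eqref{sT} is the super-Liouville equation. Jost, Wang and Zhou \cite{JWZ} proved that its entire solutions have mass $2\pi$ and extend conformally to $\mathbb S^2$, and the blow-up values were computed in \cite{JWZZ}.

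Now let $N=2$, and put $\beta_1=2\alpha_1-\alpha_2$ and $\beta_2=2\alpha_2-\alpha_1$. By \cite[Theorem 1.2]{JZZ}, every entire solution satisfies $u_i=-\frac{\beta_i}{2\pi}\log|z|+O(1)$ at infinity, and its masses belong to the open arc
\[
\mathscr E=\big\{(\alpha_1,\alpha_2):\ \alpha_1^2+\alpha_2^2-\alpha_1\alpha_2=2\pi(\alpha_1+\alpha_2),\ \ \beta_1>2\pi,\ \beta_2>2\pi\big\}.
\]
It was conjectured in \cite[Conjecture 3.3]{JZZ} that every entire solution extends conformally to a smooth solution on $\mathbb S^2$, and that $\alpha_1=\alpha_2=4\pi$. Our main result shows that the masses obey no restriction beyond lying on $\mathscr E$.

\begin{thm}\label{main}
Let $N=2$. A pair $(\alpha_1,\alpha_2)$ is the pair of masses of an entire solution of \eqref{sT} if and only if it belongs to $\mathscr E$. Moreover, if $(\alpha_1,\alpha_2)\in\mathscr E\setminus\{(4\pi,4\pi)\}$, then for every sufficiently large integer $n$ there is an entire solution with these masses such that $u_i$ and $|\psi_i|$ are radial, exactly one of the two spinors is nonzero, and
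\[
\int_{\R^2}\big(e^{2u_1}+e^{2u_2}\big)\ge4\pi(n+1).
\]
\end{thm}

The ``only if'' part is the result of \cite{JZZ} just quoted. Since the energy is conformally invariant, each point of $\mathscr E\setminus\{(4\pi,4\pi)\}$ carries infinitely many conformally inequivalent solutions. The Kelvin transforms of their scalar parts equal $(\frac{\beta_i}{2\pi}-2)\log|z|+O(1)$ near the origin, with $\beta_i\ne4\pi$. This gives:

\begin{cor}
Both assertions of \cite[Conjecture 3.3]{JZZ} are false. In particular, the singularity at infinity of an entire solution need not be removable.
\end{cor}

As an application, local quantization fails in every rank $N\ge2$.

\begin{thm}\label{blow}
Let $N\ge2$ and $(\alpha_1,\alpha_2)\in\mathscr E$. There is a sequence $(u^j_k,\psi^j_k)_{k=1}^N$ of solutions of \eqref{sT} on $\overline B_1$, with bounded energy and with each $u^j_k$ constant on $\partial B_1$, whose only blow-up point is $0$ and whose blow-up values
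\[
m_k=\lim_{r\to0}\lim_{j\to\infty}\int_{B_r}\Big(e^{2u^j_k}-\frac12e^{u^j_k}|\psi^j_k|^2\Big)
\]
are $(m_1,\dots,m_N)=(\alpha_1,\alpha_2,0,\dots,0)$.
\end{thm}

This statement is local. We make no claim about sequences of solutions on a fixed closed surface, which satisfy additional global constraints.

Continua of masses are known for Liouville systems without spinors when the coupling matrix is not a Cartan matrix. See Chipot, Shafrir and Wolansky \cite{CSW} for the cooperative case and Poliakovsky and Tarantello \cite{PT} for the competitive case. In Theorem \ref{main} the continuum is produced by the spinor alone. Existence results with other signs in the equations were obtained by Jevnikar and Wu \cite{JeW} for a super-Toda system on surfaces of genus greater than one, and by Jevnikar, Malchiodi and Wu \cite{JMW} and Han and Zhou \cite{HZ} for super-Liouville equations on the sphere.

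Let us describe the proof. We take $\psi_2=0$, pass to the cylinder, and prescribe the masses through the slopes at its ends. The Dirac equation becomes a constraint on $u_1$, which requires a Pr\"ufer angle to increase by $(2n+1)\pi$. For large $n$ the metric $e^{2u_1}|dz|^2$ then contains a long tube. The action of this tube depends on how the mass of $e^{2u_2}$ is divided between its two ends. The resulting difference of levels is of order $n$, while all errors are independent of $n$, and this produces a linking geometry. Compactness has two sources. The spinor is bounded because $\sqrt2$ is irrational, and a splitting into several bubbles would force the masses to be $(4\pi,4\pi)$. We borrow the monotonicity trick of Struwe \cite{S1} (see also \cite{Je}), the free energy formulation of mean field equations \cite{CLMP}, and the idea of following min-max values along a path of functionals \cite{Bo}.

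\section{Spinors and the radial system}

In this section we reduce \eqref{sT} to ordinary differential equations and study the constraint given by the Dirac equation.

Fix a point of $\mathscr E\setminus\{(4\pi,4\pi)\}$. By symmetry we may assume $\beta_1>\beta_2$. Write $\beta_1=2\pi(1+\nu)$ and $\beta_2=2\pi(1+\mu)$, so that $\nu^2+\nu\mu+\mu^2=3$ and $\nu>1>\mu>0$. Put
\[
\omega=\frac{\nu+2\mu}3,\quad \omega_*=\frac{\nu-\mu}3,\quad \kappa=\nu+\omega,\quad h_0=1-\frac34\omega^2,\quad h_*=1-\frac34\omega_*^2 .
\]
Then
\begin{equation}\label{par}
\nu^2+3\omega^2=4,\quad \kappa=2(\omega+\omega_*)<3,\quad 0<\omega_*<\omega<1,\quad \tfrac14<h_0<h_*<1 .
\end{equation}

On $\R^2$ we have $\slashed D(\psi^+,\psi^-)=2(\partial_{\bar z}\psi^-,-\partial_z\psi^+)$. With $z=e^{t+i\varphi}$, consider the ansatz
\begin{equation}\label{ansatz}
u_1=U-t,\quad u_2=\tfrac12(3w-U)-t,\quad \psi_1=e^{-t/2}\big(f_1,-e^{-i\varphi}f_2\big),\quad\psi_2=0,
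\end{equation}
where $U,w,f_1,f_2$ are real functions of $t$. Let $x=e^U$, $y=e^{3w-U}$, $p=U'$ and $q=w'$. The Dirac equation becomes
\begin{equation}\label{lin}
f_1'=\tfrac12f_1-xf_2,\qquad f_2'=-\tfrac12f_2+xf_1 .
\end{equation}
Writing $f_1+if_2=\sqrt\rho\,e^{i\theta/2}$, we find that \eqref{sT} is equivalent to the case $a=1$ of
\begin{align}
\theta'&=2x-\sin\theta,&\rho'&=\rho\cos\theta,\label{D}\\
x'&=px,& p'&=-2ax^2+x\rho+y,\label{S1}\\
y'&=(3q-p)y,& q'&=-y.\label{S2}
\end{align}
The parameter $a$ will be close to $1$. The quantity
\[
E=p^2+2ax^2-\rho(2x-\sin\theta)
\]
satisfies $E'=2py$, and $E+3q^2+2y$ is constant.

Let $0\le x\in L^1(\R)$. The system \eqref{lin} has a unique solution with $e^{-t/2}(f_1,f_2)\to(1,0)$ as $t\to-\infty$, and a unique solution with $e^{t/2}(f_1,f_2)\to(0,1)$ as $t\to+\infty$. They solve Volterra equations and depend smoothly on $x\in L^1$. Denote them by $(\rho_-,\theta_-)$ and $(\rho_+,\theta_+)$, where $\theta_-(-\infty)=0$ and $\theta_+(+\infty)=\pi$.

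Fix an integer $n\ge2$. We call $x$ \emph{admissible} if $\theta_-=\theta_++2\pi n$. In that case we write $\theta=\theta_-$, and $\rho$ denotes a positive multiple of $\rho_-$, so that $\rho=O(e^{-|t|})$. The angle $\theta$ runs from $0$ to $(2n+1)\pi$ and can cross multiples of $\pi$ only upwards. It thus passes successively through the $n+1$ \emph{strips} $[2\pi j,2\pi j+\pi]$, $0\le j\le n$.

\begin{lm}\label{adm}
For $0\le x\in L^1(\R)$, $x\not\equiv0$, there is a unique $\lambda(x)>0$ such that $\lambda(x)x$ is admissible. It depends smoothly on $x$, and
\begin{equation}\label{lip}
|\lambda(x)^{-1}-\lambda(\tilde x)^{-1}|\le2\|x-\tilde x\|_\infty .
\end{equation}
If $x$ is admissible, then:
\begin{enumerate}
\item[a)] the linearized constraint is $\int\rho\,\delta x=0$;
\item[b)] $\sup\rho\le\int x\rho$ and $\int\rho\le2\int x\rho$, and in particular $\sup x\ge\frac12$;
\item[c)] the passage through each strip contributes at least $\pi/2$ to $\int x$ and at least $2$ to
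\[
A:=\int x^2\,dt .
\]
\end{enumerate}
\end{lm}

\begin{proof}
A variation of \eqref{D} satisfies $(\rho\,\delta\theta)'=2\rho\,\delta x$. Hence
\[
\delta(\theta_--\theta_+)(0)=\frac2{\rho_-(0)}\int_{-\infty}^0\rho_-\delta x+\frac2{\rho_+(0)}\int_0^\infty\rho_+\delta x .
\]
For the potential $\lambda x$, the number $(\theta_--\theta_+)(0)$ therefore has positive derivative in $\lambda$. It equals $-\pi$ at $\lambda=0$. It tends to $\infty$ with $\lambda$, because $\theta_-\ge0$, $\theta_+\le\pi$ and $\theta_\pm'\ge2\lambda x-1$. This gives $\lambda(x)$, its smoothness, a), and the formula $\delta(\lambda^{-1})=\int\rho\,\delta x\big/\int\rho\lambda x$.

For admissible $x$ we have $\rho''=\rho-2x\rho\sin\theta$, so $\rho=e^{-|t|}*(x\rho\sin\theta)$. This proves b), and b) implies \eqref{lip}. In a strip we have $2x\ge\theta'$ and $x^2=\frac14(\theta'+\sin\theta)^2\ge\theta'\sin\theta$, which proves c).
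\end{proof}

To \emph{normalize} $U$ will mean to add the constant $\log\lambda(e^U)$. If $U$ is defined on a compact interval, $x=e^U$ is extended by zero.

\begin{lm}\label{cal}
Let $U\in H^1(t',t'')$ and $x=e^U$, and suppose that a solution $\theta$ of \eqref{D} stays in one strip on $[t',t'']$. Then for $0\le x_0\le\frac1{40}$,
\[
\int_{[t',t'']\cap\{x>x_0\}}\Big(\frac14U'^2+\frac14-\frac23x^2\Big)\ge-x(t')-x(t'').
\]
\end{lm}

\begin{proof}
The function $k=\tan(\frac\theta2-\frac\pi4)$ satisfies $|k|\le1$ and $k'=(1+k^2)x-\frac12(1-k^2)\le2x$. Since $xU'k\ge-\frac14U'^2-x^2k^2$, we get
\[
\big((x-x_0)k\big)'+\tfrac14U'^2\ge x^2-\tfrac{11}{20}x\ge\tfrac23x^2-\tfrac14 .
\]
Now integrate over $\{x>x_0\}$.
\end{proof}

We shall often use the variable $s$ given by $ds=x\,dt$. In it, \eqref{S1} reads $x_s=p$, $p_s=-2ax+\rho+y/x$.

\section{An a priori estimate for the spinor}

In this section we bound $x$ and $\rho$ independently of $n$.

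\begin{prop}\label{apriori}
For each $K\ge0$ there are $\eps_0,C_0>0$, independent of $n$, with the following property. Let $\mathcal I$ be $\R$ or a compact interval, and let $|a-1|\le\eps_0$. Let $x>0$ be admissible on $\mathcal I$, with $x\le1$ at finite endpoints. Suppose that \eqref{D} and \eqref{S1} hold on $\mathcal I$ with $\rho>0$ and some continuous $y\ge0$, and that
\[
\int_{\mathcal I} y\le2,\qquad -K(1+x^{-1})\le E\le4 .
\]
Then $x+\rho\le C_0$.
\end{prop}

\begin{proof}
Let $R=\max\rho$. From $E\le4$ we get
\begin{equation}\label{up}
x+|p|\le C(1+R),\qquad 2x\ge\sin\theta-4/\rho .
\end{equation}
It suffices to rule out a sequence of solutions with $a\to1$ and $R\to\infty$. We suppress its index and pass to subsequences freely.

The maximum of $\rho$ is attained at an interior point, which we take as the origin of $t$ and of $s$. There $\cos\theta=0$ and $\rho''=\rho(1-2x\sin\theta)\le0$. Hence $x(0)\ge\frac12$ and $\theta(0)\equiv\frac\pi2$ modulo $2\pi$. In particular $E(0)$ is bounded, so $(x,p)(0)/R$ converges to a point $(\Xi_0,\Xi_1)$ with $\Xi_1^2+2\Xi_0^2=2\Xi_0$. The solution of $\Xi_{ss}=1-2\Xi$ with these initial data is
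\[
\Xi(s)=\sin^2\big((s-s_0)/\sqrt2\big)
\]
for some $s_0$. Put $\vartheta(s)=\frac\pi2+2s$. Between consecutive zeros of $\Xi$, the function $\vartheta$ increases by $2\sqrt2\pi$, an irrational multiple of $\pi$. Among the zeros of $\Xi$ at which $\sin\vartheta\le0$, there are therefore a smallest positive one $s_+$ and a largest negative one $s_-$, and $\sin\vartheta$ cannot vanish at both. Using the symmetry $(t,p,\theta)\mapsto(-t,-p,(2n+1)\pi-\theta)$, we may assume
\[
\sin\vartheta(s_+)=-2c<0 .
\]

\medskip\noindent{\bf Claim.} For each $S\in(0,s_+)$, the solution reaches $s=S$ in time $o(1)$, and $(x/R,p/R,\rho/R,\theta)\to(\Xi,\Xi_s,1,\vartheta)$ uniformly on $[0,S]$, with $\theta$ taken modulo $2\pi$.

\medskip
Fix a small $\tau>0$ and follow the solution while $s\le S$ and $t\le\tau$. Then $|\log(\rho/R)|\le\tau$ and $|\theta-\vartheta|\le\tau$. Since $\int(y/x)\,ds\le2$, the linear system for $(x,p)$ gives
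\[
|x/R-\Xi|+|p/R-\Xi_s|\le C\tau+o(1).
\]
The function $\max\{\Xi,\sin\vartheta\}$ is positive on $[0,S]$. For small $\tau$, \eqref{up} thus shows that $x\ge c'$ for a constant $c'>0$. For the same reason no endpoint of $\mathcal I$ is met, since $x\le1$ and $\sin\theta=0$ there.

Where $\Xi\ge\frac18$ we have $x\ge R/16$. On each of the finitely many intervals where $\Xi\le\frac18$ we have $x_{ss}\ge\rho-2ax\ge R/2$. Hence $x\ge c'+\frac R4(s-s_1)^2$ there, with $s_1$ the minimum point of $x$ on that interval. The elapsed time $\int ds/x$ is consequently $O(R^{-1/2})$. As $\tau$ is arbitrarily small, the claim follows.

\medskip
Take $S=s_+-\delta$ with $\delta>0$ small compared with $c$. At $s=S$ we have $R^{-1/2}<x\le\delta^2R$, $p<0$ and $\sin\theta\le-\frac32c$. Continue as long as
\[
x\ge R^{-1/2},\qquad p<0,\qquad \sin\theta\le-c,\qquad\rho\ge R/2 .
\]
During this time
\[
p^2=\rho(2x-\sin\theta)-2ax^2+E\ge\tfrac14R(x+c).
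\]
Hence $s$ increases by $\int|dx/p|\le4\delta$, the time increases by $O(R^{-1/2}\log R)$, and $\theta$ changes by at most $8\delta+o(1)$. Only the first of the four conditions can therefore fail. No endpoint is met, since $\sin\theta\ne0$. We arrive at a time with
\[
x=R^{-1/2},\qquad p\le-\tfrac12\sqrt{cR},\qquad\sin\theta<0 .
\]
At this time $x\rho\le\sqrt R$, and we always have $(x\rho)'\le(p+1)x\rho$. As long as $p\le-\frac14\sqrt{cR}$, the subsequent integral of $x\rho$ is thus bounded. By \eqref{S1}, $p$ then increases by a bounded amount only. So $p\le-\frac14\sqrt{cR}$ on the rest of $\mathcal I$, and the remaining integral of $x$ is $o(1)$. But $\theta$ still has to pass through a whole strip. This contradicts Lemma \ref{adm} c).
\end{proof}

\section{Min-max values of long tubes}

In this section we study a variational problem for $U$ alone.

Take $\eps_0,C_0$ from Proposition \ref{apriori} with $K=0$, and fix
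\[
\eps=\min\Big\{\frac1{100},\frac{\eps_0}5,\frac{h_*-h_0}{2C_0^2}\Big\}.
\]
Let $M$ be a large constant depending only on $(\nu,\mu)$. The finitely many conditions on it appear in Section \ref{link}. From now on $c$ and $C$ denote positive constants that depend only on $(\nu,\mu)$, while $C_n$ may also depend on $n$.

Let $\X$ be the set of pairs $(T,U)$ with $T>0$ and $U\in H^1(0,T)$ such that $e^U$ is admissible and
\[
U(0)=U(T)=:b\in(-M-1,-M+1).
\]
Functions on other compact intervals are identified with their translates. The constraint determines $b$ smoothly from $(\log T,\,U(T\,\cdot)-b)$, and these coordinates identify $\X$ with an open subset of $\R\times H^1_0(0,1)$. For $h\in[\frac14,1]$ and $|a-1|\le\eps$, put
\[
J_{h,a}=\int_0^T\Big(\frac14U'^2+h\Big)dt-\frac a2A+\frac1{1-(b+M)^2}.
\]
Consider the compact convex polytope
\[
\Pi=\{\sigma\in\R^n:\ \sigma_i\le0.45\pi\ \ (1\le i\le n),\quad \sigma_i+\sigma_{i+1}\ge0\ \ (1\le i<n)\}.
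\]
Given a continuous map $\gamma_0:\partial\Pi\to\X$, let $\Gamma$ be the class of continuous maps $\gamma:W\to\X$ such that $W$ is a compact smooth $n$-manifold with boundary and $\gamma|_{\partial W}=\gamma_0\circ\varpi$ for some $\varpi:\partial W\to\partial\Pi$ of degree $1$ modulo $2$. Set
\[
\mathfrak c(h,a)=\inf_{\gamma\in\Gamma}\max J_{h,a}\circ\gamma .
\]

\begin{lm}\label{geom}
One can choose $\gamma_0$ so that $|b+M|\le\frac12$ on its image, $\Gamma\neq\emptyset$, and
\[
\max J_{1,1-\eps}\circ\gamma_0<\mathfrak c(h,a)\qquad\text{for all } h\in[\tfrac14,1],\ |a-1|\le\eps .
\]
\end{lm}

\begin{proof}
For $1\le i\le n$ let $\tau_i$ be the time at which $\theta=2\pi i-\frac\pi2$. It is unique and continuous on $\X$, since $\theta'\ge1$ there. Put $\tau_0=-\infty$, $\tau_{n+1}=+\infty$, and
\[
\tau_i^-=\max\{\tau_i-\tfrac1{10},\tfrac12(\tau_{i-1}+\tau_i)\},\qquad \tau_i^+=\min\{\tau_i+\tfrac1{10},\tfrac12(\tau_i+\tau_{i+1})\}.
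\]
Define $g:\X\to\R^n$ by $g_i=\theta(\tau_i^+)-\theta(\tau_i^-)-2.6\pi$, and let $Z=g^{-1}(0)$.

\medskip\noindent{\bf Step 1.} \emph{$J_{h,a}\ge-C_n$ on $Z$.}

Multiples of $\pi$ are crossed only upwards. Induction from the left and from the right therefore gives, on $Z$,
\[
\theta(\tau_i^-)\ge2\pi(i-1),\qquad \theta(\tau_i^+)\le(2i+1)\pi .
\]
The equality $\tau_i^+=\tau_{i+1}^-$ would imply $5.2\pi\le5\pi$. Thus $\tau_i^\pm=\tau_i\pm\frac1{10}$. Moreover, $\theta$ lies in a strip whenever $t$ is outside the intervals $[\tau_i^-,\tau_i^+]$.

An interval of length at most $\frac1{10}$ either lies in some $[\tau_i^-,\tau_i^+]$ or contains no $\tau_i$. In the second case $\theta$ increases on it by at most $2\pi$. Since $2x\le\theta'+1$, we obtain in both cases
\begin{equation}\label{loc}
\int_t^{t+1/10}x\le1.3\pi+0.1<4.2\qquad\text{for all }t .
\end{equation}
So each component of $\{x>42\}$ has $t$-length less than $\frac1{10}$ and $s$-length less than $4.2$. With $r=\sqrt x$ we have
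\begin{equation}\label{rs}
\big(\tfrac14U'^2-\tfrac a2x^2\big)dt=\big(r_s^2-\tfrac a2r^2\big)ds .
\end{equation}
On each such component, Wirtinger's inequality gives $\int(r-\sqrt{42})^2ds\le1.8\int r_s^2\,ds$. We also have $\frac a2r^2\le0.55(r-\sqrt{42})_+^2+C$.

Let $B\subset[0,T]$ be the union of the sets $[\tau_i^-,\tau_i^+]\cap[0,T]$ and of the components of $\{x>42\}$ that meet them. Its $s$-length is at most $C_n$, so the integral of \eqref{rs} over $B$ is at least $-C_n$. The complement of $B$ consists of at most $n+1$ intervals, with $x\le42$ at their endpoints. Lemma \ref{cal} with $x_0=0$ applies to each of them and completes Step 1.

\medskip\noindent{\bf Step 2.} \emph{A map $\Pi\to\X$ on whose boundary $g$ has odd degree.}

For $\sigma\in\Pi$ put
\[
\theta_i^-=2\pi(i-1)+\tfrac\pi2-\sigma_i\quad(i>1),\qquad \theta_i^+=2\pi i+\tfrac\pi2+\sigma_i\quad(i<n),
\]
as well as $\theta_1^-=0$, $\theta_n^+=(2n+1)\pi$ and $j_i=\theta_i^+-\theta_i^-$. On the facet $\sigma_i=0.45\pi$ we have $j_i\ge2.9\pi$. On the facet $\sigma_i+\sigma_{i+1}=0$ we have $4\pi\le j_i+j_{i+1}\le5\pi$. The affine isomorphism $\sigma\mapsto(j_i-2.6\pi)_i$ thus has maximum norm at least $0.1\pi$ on $\partial\Pi$, and it vanishes at an interior point of $\Pi$.

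The angles $\theta_{i+1}^-\le\theta_i^+$ lie in the interior of one strip. Define $0=T_1\le\dots\le T_n$ by letting $T_{i+1}-T_i$ be the time in which $\theta'=-\sin\theta$ leads from $\theta_i^+$ to $\theta_{i+1}^-$. Take a smooth $\chi\ge0$ supported in $[0,1]$ with integral $1$, and a small $\eta>0$ depending on $n$. On $[0,T]$, where $T=T_n+3(n+1)\eta$, set
\[
x_\sigma(t)=e^{-M}\max\Big\{\eta,\,1-\frac t\eta,\,1-\frac{T-t}\eta\Big\}+\sum_{i=1}^n\frac{j_i}{2\eta}\,\chi\Big(\frac{t-T_i}\eta-3i\Big).
\]
As $\eta\to0$, the angle equation for $\lambda x_\sigma$ turns into $\theta'=-\sin\theta$ with jumps $\lambda j_i$ at the times $T_i$. The final angle of this limit problem is strictly increasing in $\lambda$ and equals $(2n+1)\pi$ for $\lambda=1$. Hence $\lambda(x_\sigma)\to1$, and the angles at the two ends of the $i$-th bump tend to $\theta_i^-$ and $\theta_i^+$, uniformly on $\Pi$.

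After normalization we obtain a continuous map $\Pi\to\X$. The time $\tau_i$ lies in the $i$-th bump, and $[\tau_i^-,\tau_i^+]$ contains this bump and meets no other. Therefore $|g_i-(j_i-2.6\pi)|\le0.2+o(1)<0.1\pi$, and $g$ has odd degree on $\partial\Pi$.

\medskip\noindent{\bf Step 3.} \emph{Lowering the boundary values.}

Regard $r=\sqrt{x_\sigma}$ as a function of $s$. Let $F$ be one of the facets $\sigma_i=0.45\pi$ or $\sigma_i+\sigma_{i+1}=0$, and suppose $\operatorname{dist}(\sigma,F)\le\eta$. By the bounds on $j_i$ and $j_i+j_{i+1}$, the $s$-interval of length $1.44\pi$ that starts with the $i$-th bump is traversed in time $O(\eta)$. Let $\Phi_F$ be the sine arch of height one on this interval, extended by zero, and put
\[
\Phi=\sum_F\big(\eta-\operatorname{dist}(\sigma,F)\big)_+\Phi_F .
\]
For $\sigma\in\partial\Pi$ we have $\Phi\not\equiv0$. Moreover $-\Phi_{ss}\le1.44^{-2}\Phi$ in distributions, so $\int\Phi_s^2\,ds\le0.483\int\Phi^2ds$.

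Replace $r$ by $r+L\Phi$ with $L\ge0$, recover $t$ from $dt=ds/r^2$, and normalize. Before normalization, this changes only the durations of intervals of total duration $O(\eta)$, and it shortens them. As in Step 2, the normalizing factor $\lambda$ thus tends to $1$ as $\eta\to0$, uniformly in $\sigma$ and $L$. Fix $\eta$ small. For $\sigma\in\partial\Pi$, some interval of duration $O(\eta)$ has $\int x\ge1.44\pi\lambda>4.2$. By \eqref{loc}, the deformation avoids $Z$ on $\partial\Pi$. Since $\frac12(1-\eps)\lambda^2>0.49$, formula \eqref{rs} shows that $J_{1,1-\eps}\to-\infty$ uniformly on $\partial\Pi$ as $L\to\infty$.

Let $\gamma_0$ be the boundary map for a large $L$. It extends over $\Pi$, so $\Gamma\ne\emptyset$. As $g\circ\gamma_0$ has odd degree, every $\gamma\in\Gamma$ meets $Z$. Step 1 finishes the proof.
\end{proof}

\begin{prop}\label{gap}
We have $\mathfrak c(h_*,1+\eps)\ge\mathfrak c(h_0,1-\eps)+2\eps n$.
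\end{prop}

\begin{proof}
Fix $\gamma\in\Gamma$ and $R_0\ge\max A\circ\gamma$, so that $R_0\ge1$. For $\tau\in[0,1]$ put
\[
h=h_*-\tau(h_*-h_0),\quad a=1+\eps-2\eps\tau,\quad R=R_0e^{2\tau},\quad \varsigma=(A-R)_+,
\]
and $J^\tau=J_{h,a}+\varsigma^2$. On a sublevel set of $J^\tau$, the quantities $A$, $T$ and $\int U'^2$ are bounded, $|b+M|$ stays away from $1$, and $T\ge(\int x)^2/A$ stays away from $0$. So sublevel sets are closed and bounded in $\R\times H^1_0$. The gradient with respect to $V\in H^1_0$ is $V/(2T)$ plus a compact map. Hence $J^\tau$ satisfies the Palais--Smale condition.

We claim that at every critical point of $J^\tau$,
\begin{equation}\label{der}
\partial_\tau J^\tau=-(h_*-h_0)T+\eps A-4\varsigma R\le-\eps A\le-2\eps(n+1).
\end{equation}
The last inequality is Lemma \ref{adm} c). If $\varsigma>\eps$, then $4\varsigma R\ge2\eps R+2\varsigma\ge2\eps A$, and \eqref{der} follows.

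Suppose $\varsigma\le\eps$, and put $\tilde a=a-4\varsigma$, so that $|\tilde a-1|\le5\eps\le\eps_0$. If we vary $U$ by $\phi$ and stretch time by the factor $1+e$, the first variation of $\theta(T)$ is a nonzero multiple of $\int\rho\,(2x\phi+e(2x-\sin\theta))$. Absorb the Lagrange multiplier into $\rho$, which may then have either sign or vanish. The variations $\phi\in H^1_0$ give \eqref{S1} with $y=0$ and with $\tilde a$ in place of $a$. So $E$ is constant, and the variation $e$ gives $E=4h$.

If $\rho\le0$, then $x_{ss}\le-2\tilde ax$. By Sturm comparison, $\int x\,dt\le\pi/\sqrt{2\tilde a}$, contrary to Lemma \ref{adm} c). Hence $\rho>0$, and Proposition \ref{apriori} gives $A\le C_0^2T$. Thus $(h_*-h_0)T\ge2\eps A$, which proves \eqref{der}.

Let $\mathfrak c_\tau$ be the min-max value of $J^\tau$ over $\Gamma$. By Lemma \ref{geom}, it exceeds $\max J^\tau\circ\gamma_0$. It is Lipschitz in $\tau$, because $\partial_\tau J^\tau$ is bounded on sublevel sets. For fixed $\tau$, the critical set at level $\mathfrak c_\tau$ is compact. It has a neighborhood $\mathcal O$ on which $\partial_\tau J\le-2\eps n$ for all parameters near $\tau$. The deformation lemma \cite[Theorem II.3.4]{S2} provides $\eta>0$ and maps in $\Gamma$, with maximum arbitrarily close to $\mathfrak c_\tau$, whose images lie in $\{J^\tau\le\mathfrak c_\tau-\eta\}\cup\mathcal O$. Hence the upper right derivative of $\mathfrak c_\tau$ is at most $-2\eps n$. We conclude that
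\[
\mathfrak c(h_0,1-\eps)+2\eps n\le\mathfrak c_1+2\eps n\le\mathfrak c_0\le\max J_{h_*,1+\eps}\circ\gamma .\qedhere
\]
\end{proof}

\section{A linking structure for the full system}\label{link}

In this section we turn the gap of Proposition \ref{gap} into a min-max geometry for \eqref{D}--\eqref{S2}. Throughout, $|a-1|\le\eps/2$.

Let $(p_0,q_0)$ equal $(1,1)$ for $t<0$ and $(-\nu,-\omega)$ for $t>0$. A \emph{profile} is a function $U\in H^1_{loc}(\R)$ such that $U'-p_0\in L^2$ and $x=e^U$ is admissible. Let $\M$ be the set of pairs $X=(U,w)$ such that $U$ is a profile, $w'-q_0\in L^2$, and $y_X=e^{3w-U}$ has integral $1+\omega$. Both $x$ and $y_X$ decay exponentially, locally uniformly in $X$, since $3\omega-\nu=2\mu>0$. The two constraints fix the additive constants. So $(U'-p_0,w'-q_0)$ identifies $\M$ with $L^2(\R;\R^2)$, and the space of profiles with $L^2(\R)$. Define the smooth functional
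\[
I_a(X)=\int_\R\Big(\frac14(U'-p_0)^2+\frac34(w'-q_0)^2\Big)+\frac{1+\nu}2U(0)+\frac{3(1+\omega)}2w(0)-\frac a2A .
\]
Scale $\rho$ so that $\int x\rho=2aA-2-\kappa$. This number is positive, since $A\ge2(n+1)$. For arbitrary $X\in\M$ we now \emph{define}, with $y=y_X$,
\begin{equation}\label{pq}
p(t)=1+\int_{-\infty}^t(-2ax^2+x\rho+y),\qquad q(t)=1-\int_{-\infty}^ty .
\end{equation}
Then $(p,q)(+\infty)=(-\nu,-\omega)$. Tangent vectors $(\phi,\chi)$ satisfy $\int x\rho\phi=\int y(3\chi-\phi)=0$, and an integration by parts gives
\begin{equation}\label{grad}
dI_a(X)(\phi,\chi)=\int_\R\Big(\frac12(U'-p)\phi'+\frac32(w'-q)\chi'\Big).
\end{equation}
Thus critical points solve \eqref{D}--\eqref{S2}.

We also need a dual functional. A \emph{density} is a positive, continuous, exponentially decaying function $y$ with integral $1+\omega$. Its function $q$ is defined by \eqref{pq} and takes values in $(-\omega,1)$. For a profile $U$ and a density $y$ put
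\begin{align*}
L_-&=\tfrac14(U'+q-2)^2+q(1-q),\\
L_0&=\tfrac14(U'+q)^2+1-q^2=\tfrac14U'^2+\tfrac12qU'+1-\tfrac34q^2,\\
L_+&=\tfrac14(U'+q+\kappa)^2-(q+\omega)(q+\omega_*),
\end{align*}
and, for $t_1\le t_2$,
\begin{equation}\label{dual}
D_a(U,y)=\int_{-\infty}^{t_1}L_-+\int_{t_1}^{t_2}L_0+\int_{t_2}^\infty L_++U(t_1)+\frac\kappa2U(t_2)+\frac12\int_\R y\log y-\frac a2A .
\end{equation}
By \eqref{par}, $L_0=L_-+U'=L_+-\frac\kappa2U'$. So $D_a$ does not depend on $t_1,t_2$. For $X=(U,w)\in\M$ and any density $y$ we have
\begin{equation}\label{id}
I_a(X)=D_a(U,y)+\frac34\int(w'-q)^2-\frac12\int y\log\frac y{y_X}.
\end{equation}
To see this, take $t_1=t_2=0$. On the respective half-lines,
\[
L_\pm=\tfrac14(U'-p_0)^2+\tfrac12(q-q_0)U'-\tfrac34(q^2-q_0^2).
\]
Then use $\int(q-q_0)v'=\int yv-(1+\omega)v(0)$ for $v=U$ and $v=w$. By \eqref{id}, $I_a$ is translation invariant. The last integral in \eqref{id} is convex in $y$ and nonnegative, and it vanishes at $y=y_X$.

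We record two elementary estimates. Let
\[
f(q)=\tfrac14\,|(1-q)\,q\,(q+\omega_*)(q+\omega)| .
\]
On $[-\omega,1]$, $f$ is bounded by the modulus of the product of any two of the four factors. In particular $f\le1-q^2$. From $y\log y\ge y\log f+y-f$ and $\int y\log f(q)\,dt=\int_{-\omega}^1\log f\,dq$ we get
\begin{equation}\label{ent}
\int y\log y\ge-C-\int f(q)\,dt .
\end{equation}
Next, there is $x_1>0$, depending only on $\omega$, such that wherever $x\le x_1$,
\begin{equation}\label{small}
\begin{aligned}
x^2-(x^2)'&\le\tfrac14(U'+q-2)^2,\\
x^2+(x^2)'&\le\tfrac14(U'+q)^2+\tfrac12(1-q^2),\\
x^2+(x^2)'&\le\tfrac14(U'+q+\kappa)^2 .
\end{aligned}
\end{equation}
Indeed, we have $1-2U'\le(U'+q-2)^2$, $1+2U'\le(U'+q)^2+2(1-q)$ and $1+2U'\le(U'+q+\kappa)^2$. Multiply by $x^2$ and use $1+q\ge1-\omega$. We require $e^{-M}\le\min\{x_1,\frac14\}$.

We now pass from $\X$ to $\M$. For $\xi=(\xi_1,\xi_2)$ with $\xi_1\le\xi_2$, consider the density
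\[
y^\xi=\tfrac12\big(1+\tfrac{\omega_*}2\big)e^{-|t-\xi_1|}+\tfrac12\big(\omega-\tfrac{\omega_*}2\big)e^{-|t-\xi_2|}.
\]
Its function $q^\xi$ is within $L^1$-distance $C$ of the step function $\bar q$ that takes the values $1,-\frac{\omega_*}2,-\omega$ and jumps at $\xi_1,\xi_2$. For any density, define $\zeta_1,\zeta_2$ by
\[
q(\zeta_1)=0,\qquad q(\zeta_2)=-\omega_* .
\]
These times depend continuously on $y\in L^1$. For $y^\xi$ we have $|\zeta_j-\xi_j|\le C_1$, with $C_1$ depending only on $\omega$ and $\omega_*$.

Given $(T,U)\in\X$, extend $U$ continuously by $U'=2-q^\xi$ for $t<0$ and $U'=-\kappa-q^\xi$ for $t>T$. These slopes have modulus in $[1,4]$. Let $U^\xi$ be the normalized extension. By \eqref{lip}, the normalizing factor is $1+O(e^{-M})$.

\begin{lm}\label{upper}
For $(T,U)\in\X$ we have
\begin{align*}
D_a(U^\xi,y^\xi)&\le J_{1,1-\eps}(T,U)+C-c\,(-\xi_1)_+-c\,(\xi_2-T)_+,\\
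D_a(U^\xi,y^\xi)&\le J_{h_0,1-\eps}(T,U)+C\qquad\text{if }\xi_1=\xi_2 .
\end{align*}
\end{lm}

\begin{proof}
Use \eqref{dual} with $t_1=0$ and $t_2=T$. The boundary terms and the entropy term are at most $C$. The squares in $L_\pm$ vanish. In the terms that involve only $q$, we may replace $q$ by $\bar q$ at cost $C$. The function $\bar q(1-\bar q)$ vanishes for $t<\xi_1$ and is at most $-c$ for $t>\xi_1$. The function $-(\bar q+\omega)(\bar q+\omega_*)$ vanishes for $t>\xi_2$ and is at most $-c$ for $t<\xi_2$. Further, $1-\frac34\bar q^2\le1$, and $1-\frac34\bar q^2\le h_0$ if $\xi_1=\xi_2$. Since $y^\xi$ is bounded in $L^1\cap L^\infty$,
\[
\frac12\int_0^Tq^\xi U'=\frac12\int_0^Ty^\xi(U-b)\le\frac\eps8A(U)+C .
\]
Finally, $aA(U^\xi)\ge(1-\frac34\eps)A(U)$ if $M$ is large.
\end{proof}

For the opposite direction put $M'=M+4C_1+10$. Choose continuous functions $t_-<\ell_-<\ell_+<t_+$ on the space of profiles such that
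\[
\sup_{t\le t_-}U,\ \sup_{t\ge t_+}U\in(-M'-1,-M'),\qquad \sup_{t\le\ell_-}U,\ \sup_{t\ge\ell_+}U\in(-M-1,-M).
\]
A partition of unity provides them: each condition is open, and for fixed $U$ it defines a nonempty interval, because $\sup U\ge-\log2$. Let $\mathcal R(U)$ be the normalization of the restriction of $\tilde U=\max\{U,-M\}$ to $[\ell_-,\ell_+]$. By \eqref{lip}, the normalizing factor is $1+O(e^{-M})$. Hence $\mathcal R$ is a continuous map into $\X$.

\begin{lm}\label{lower}
Let $U$ be a profile, and let $y$ be a density with $\zeta_1=t_-(U)$ and $\zeta_2=t_+(U)$. Then
\[
J_{h_*,1+\eps}(\mathcal R(U))\le D_a(U,y)+C .
\]
\end{lm}

\begin{proof}
Choose $t_1<t_-<t_1'<\ell_-$ and $\ell_+<t_2'<t_+<t_2$ with $U(t_j)=-M'-1$ and $U(t_j')=-M-1$. By \eqref{ent}, we may drop the entropy term in \eqref{dual} at cost $C$ if we subtract $\frac12f(q)$ from each integrand.

We have $q\in[0,1]$ for $t<t_1$, and $q\in[-\omega,-\omega_*]$ for $t>t_2$. Outside $[t_1',t_2']$, the reduced integrands therefore dominate the corresponding right sides of \eqref{small}. This region contributes at least its part of $\int x^2$, minus $C$.

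On $[t_1',t_2']$ we have $q\in[-\omega_*,0]$. Write $U=\tilde U+V$, so that $\tilde U'V'=0$ almost everywhere. On this interval $\int V'=0$ and $\int q\tilde U'=\int y(\tilde U+M)\ge0$. Moreover,
\begin{align*}
\tfrac14V'^2+\tfrac12(q+\omega_*)V'+1-\tfrac34q^2&\ge1-\tfrac34q^2-\tfrac14(q+\omega_*)^2\\
&=h_*+(q+\omega_*)\big(\tfrac{\omega_*}2-q\big)\ \ge\ h_*+f(q).
\end{align*}
So $[t_1',t_2']$ contributes at least $\int_{t_1'}^{t_2'}(\frac14\tilde U'^2+h_*)$. Since $x^2\le h_*$ outside $[\ell_-,\ell_+]$, we obtain
\[
D_a(U,y)\ge\int_{\ell_-}^{\ell_+}\Big(\frac14\tilde U'^2+h_*-\frac a2e^{2\tilde U}\Big)-C .
\]
For large $M$ the normalizing factor satisfies $(1+\eps)\lambda^2\ge a$, and the lemma follows.
\end{proof}

\begin{lm}\label{collar}
For $(T,U)$ in the image of $\gamma_0$, there is a path in $\X$ from $\mathcal R(U^\xi)$ to $(T,U)$, depending continuously on $(T,U,\xi)$, along which
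\[
J_{h_*,1+\eps}\le J_{1,1-\eps}(T,U)+C .
\]
\end{lm}

\begin{proof}
The two functions are defined on subintervals of $[-C,T+C]$. Extend each one by its constant boundary value, gradually enlarging its domain to $[-C,T+C]$. Then interpolate linearly between the extensions, and normalize at every stage.

By convexity, the Dirichlet integral stays below $\int_0^TU'^2+C$. Let $x=e^U$, extended by zero. By \eqref{lip}, the exponential of each function on the path has the form $(1+O(e^{-M}))x+O(e^{-M})$, with absolute implied constants, and its boundary value is within $\frac12+O(e^{-M})$ of $-M$. So the path stays in $\X$, and along it
\[
A\ge(1-O(e^{-M}))A(U)-O(e^{-M})T .
\]
Since $h_*<1$, the estimate follows for large $M$.
\end{proof}

\begin{prop}\label{minmax}
For every sufficiently large $n$ there are a compact manifold with corners $Y$ and a continuous map $F_0:Y\to\M$ such that, for all $|a-1|\le\eps/2$,
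\[
d(a):=\inf\big\{\max_YI_a\circ F:\ F\in C(Y,\M),\ F=F_0\text{ on }\partial Y\big\}>\max_{\partial Y}I_a\circ F_0 .
\]
\end{prop}

\begin{proof}
Write $\mathfrak c=\mathfrak c(h_0,1-\eps)$, and choose $\gamma:W\to\X$ in $\Gamma$ with $J_{h_0,1-\eps}\circ\gamma\le\mathfrak c+1$. Let $Y=W\times\triangle$, where $\triangle=\{-L\le\xi_1\le\xi_2\le L\}$. For $(T,U)=\gamma(\sigma)$ put $F_0(\sigma,\xi)=(U^\xi,w^\xi)$, where $(w^\xi)'=q^\xi$. If $L$ is large, then \eqref{id} and Lemmas \ref{geom} and \ref{upper} give
\begin{equation}\label{bdry}
I_a\circ F_0\le D_a(U^\xi,y^\xi)\le\mathfrak c+C\qquad\text{on }\partial Y .
\end{equation}

Let $F$ be a competitor and $r=\max I_a\circ F$. To each value $X=(U,w)$ of $F$ associate the pair $(U,y_X)$. By \eqref{id}, $D_a(U,y_X)\le r$. Attach a collar to $\partial Y$ on which $U^\xi$ is kept fixed while the density $y$ moves linearly from $y_X$ to $y^\xi$. By \eqref{id} and convexity, on this collar
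\[
D_a(U^\xi,y)\le I_a(X)+\frac12\int y^\xi\log\frac{y^\xi}{y_X}=D_a(U^\xi,y^\xi).
\]
After a reparametrization, we have a continuous family of pairs on $Y$ that equals $(U^\xi,y^\xi)$ on $\partial Y$ and satisfies $D_a\le\max\{r,\mathfrak c\}+C$.

For this family consider
\[
G=(\zeta_1-t_-,\ \zeta_2-t_+):Y\to\R^2 .
\]
On $\partial Y$, the choice of $M'$ gives $-C\le t_-\le-C_1-1$ and $T+C_1+1\le t_+\le T+C$. Hence, for large $L$, we have $G_1<0$ where $\xi_1=-L$, $G_2>0$ where $\xi_2=L$, and $G_1>G_2$ where $\xi_1=\xi_2$. The map $(\xi_1+1,\xi_2-1)$ satisfies the same three inequalities. So $G\ne0$ on $W\times\partial\triangle$, and $G(\sigma,\cdot)$ has degree one for every $\sigma$.

Approximate $G$ by a smooth map such that $0$ is a regular value both of it and of its restriction to $\partial W\times\triangle$. Its zero set $W'$ is a compact $n$-manifold with $\partial W'\subset\partial W\times\triangle$. The generic fibers of the projection $\partial W'\to\partial W$ have an odd number of points. If the approximation is close enough, Lemma \ref{lower} and the continuity of $J_{h_*,1+\eps}\circ\mathcal R$ give
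\[
J_{h_*,1+\eps}\circ\mathcal R\le\max\{r,\mathfrak c\}+C\qquad\text{on }W' .
\]
Attach the paths of Lemma \ref{collar} along $\partial W'$. The result is an element of $\Gamma$, and by Lemma \ref{geom} it obeys a bound of the same form. Proposition \ref{gap} now yields
\[
\mathfrak c+2\eps n\le\max\{r,\mathfrak c\}+C .
\]
The constants $C$ here and in \eqref{bdry} do not depend on $n$. For large $n$ we conclude that $d(a)\ge\mathfrak c+2\eps n-C$, which exceeds the right side of \eqref{bdry}.
\end{proof}

\section{Compactness and existence of entire solutions}

In this section $n$ is fixed. The first lemma excludes a splitting into several bubbles.

\begin{lm}\label{PS}
Let $X_m\in\M$ and $a_m\to a$, where $|a-1|<\eps/2$. If $A(X_m)$ is bounded and $\|dI_{a_m}(X_m)\|\to0$, then, after translations in $t$, a subsequence converges in $\M$ to a critical point of $I_a$.
\end{lm}

\begin{proof}
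We suppress the index. Put $v=(v_1,v_2)=(p,\frac12(3q-p))$. By \eqref{pq} and \eqref{grad},
\[
x'=(v_1+e_1)x,\quad y'=(2v_2+e_2)y,\quad v_1'=-2ax^2+x\rho+y,\quad v_2'=ax^2-\tfrac12x\rho-2y,
\]
where $e_1,e_2\to0$ in $L^2$. Also $v(-\infty)=(1,1)$ and $v(+\infty)=(-\nu,-\mu)$. By Lemma \ref{adm} b), $\rho$ is bounded in $L^1\cap L^\infty$. Since $v'$ is bounded in $L^1$, the functions $\log x$ and $\log y$ have bounded oscillation on unit intervals. Hence $x$ and $y$ are uniformly bounded.

Every sequence of translates thus subconverges locally uniformly to a solution of \eqref{D}--\eqref{S2}. In the limit, each of $x,y$ is either positive or identically zero. We call the limit a \emph{bubble} if $x+y\not\equiv0$. For a bubble, $x,y,\rho$ tend to $0$ at $\pm\infty$, and $v$ has limits $v^\pm$. By conservation of $E+3q^2+2y$, the form $v_1^2+v_1v_2+v_2^2$ takes the same value at $v^-$ and $v^+$. If $x>0$, then $v_1^-\ge0\ge v_1^+$. If $y>0$, then $v_2^-\ge0\ge v_2^+$. Since $v_1+2v_2$ is constant when $y\equiv0$, and $2v_1+v_2$ is constant when $x\equiv0$, we obtain
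\begin{equation}\label{weyl}
v^+=(-v_1^-,\,v_1^-+v_2^-)\ \text{ if }y\equiv0,\qquad v^+=(v_1^-+v_2^-,\,-v_2^-)\ \text{ if }x\equiv0 .
\end{equation}

Next we estimate the necks. Let $\bar v\in\R^2$ have nonzero coordinates, and let $\eta>0$ be small depending on $\bar v$ and on the bounds above. Suppose that a member of the sequence satisfies $|v(t')-\bar v|\le\eta$, and $x+y\le\eta$ on $[t',t]$. As long as $v$ stays near $\bar v$, each of $x,y$ grows or decays at a definite exponential rate, since the integral of $|e_j|$ over an interval of length $l$ is at most $\sqrt l$. As $|v'|\le C'(x+y)$, a continuity argument gives
\begin{equation}\label{neck}
|v(t)-v(t')|\le C''\big((x+y)(t')+(x+y)(t)\big),
\end{equation}
with $C',C''$ independent of $m,t',t$.

Center the sequence at the first time at which $x+y=\eta$. Such a time exists because $\sup x\ge\frac12$. By \eqref{neck}, we obtain a first bubble with $v^-=(1,1)$. More generally, suppose that a bubble has been found whose $v^+$ has nonzero coordinates, and take $t'$ far out on its right end. Along a subsequence, \eqref{neck} leaves two possibilities:
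\begin{enumerate}
\item[i)] $x+y<\eta$ on $[t',\infty)$, and then $v^+=(-\nu,-\mu)$;
\item[ii)] the next time at which $x+y=\eta$ tends to infinity, and centering there gives a new bubble whose $v^-$ equals the previous $v^+$.
\end{enumerate}

Suppose that $x$ or $y$ vanishes in the first bubble. A bubble whose $v^-$ has a negative coordinate has the corresponding function equal to zero. By \eqref{weyl}, the successive limits of $v$ therefore form an initial part of one of the chains
\[
(1,1)\to(-1,2)\to(1,-2)\to(-1,-1),\qquad(1,1)\to(2,-1)\to(-2,1)\to(-1,-1).
\]
No bubble starts from $(-1,-1)$, so i) must occur at some stage. This is impossible, since $(-\nu,-\mu)$ does not appear in these chains.

Hence $x,y>0$ in the first bubble. Its $v^+$ is nonzero and has nonpositive coordinates. Its $\rho$ decays exponentially, since $\rho''\ge\rho/2$ for large $t$. If $v_1^+=0$, then $y$ decays exponentially, and $v_1(t)\ge-\int_t^\infty(x\rho+y)$ shows that $\log x$ is bounded below as $t\to\infty$. This is absurd. If $v_2^+=0$, then $x$ decays exponentially, and $v_2(t)\ge-a\int_t^\infty x^2$ gives the same contradiction for $y$. So both coordinates of $v^+$ are negative, and ii) cannot occur.

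We are thus in case i), and $x,y$ decay exponentially at both ends, uniformly along the sequence. Therefore $(p-p_0,q-q_0)$ converges in $L^2$. So does $(U'-p_0,w'-q_0)$, and this is convergence in $\M$.
\end{proof}

\begin{lm}\label{area}
Let $a_m\to1$, and let $X_m$ be critical points of $I_{a_m}$ with $I_{a_m}(X_m)$ bounded above. Then $A(X_m)$ is bounded.
\end{lm}

\begin{proof}
We have $E=4-3q^2-2y$ and $|w'|\le1$. Also $\int_t^{t+1}x\le C_n$ by \eqref{D}. Hence
\[
2\ge\int_t^{t+1}\frac{e^{3w}}x\ge e^{3w(t)-3}\Big(\int_t^{t+1}x\Big)^{-1},
\]
which gives $y\le C_n/x$. By Proposition \ref{apriori}, $x+\rho\le C_n$ for large $m$.

Take $x_0\le\min\{x_1,\frac1{40}\}$ small depending on $n$, and let $t_1,t_2$ be the first and last times at which $x=x_0$. By \eqref{id}, $I_a(X)=D_a(U,y)$. We estimate \eqref{dual}, using \eqref{ent} as in Lemma \ref{lower}.

The derivatives of $p+q$ and of $\rho\sin\theta$ are $O(x)$. Since $q\le1$, a continuity argument on $(-\infty,t_1]$ gives $p\ge\frac12$ and $\int_{-\infty}^tx\le2x(t)$. Thus $p=2-q+O(x)$ and $\rho\sin\theta=O(x)$ there, and the formula for $E$ becomes
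\[
q(1-q)=\tfrac12y+O(x).
\]
In the same way $-(q+\omega)(q+\omega_*)=\frac12y+O(x)$ on $[t_2,\infty)$. On both half-lines we therefore have $L_\pm\ge-C_nx$ and $f(q)\le\frac12y+C_nx$, while $\int x\le2x_0$. They contribute at least $-C_n$.

On $[t_1,t_2]$ we have
\[
L_0-\tfrac12f(q)\ge\tfrac14(p+q)^2+\tfrac12(1-q^2)\ge\tfrac14p^2+\tfrac14+\tfrac12pq .
\]
On the part where $x\le x_0$, we use the middle expression and \eqref{small}. The integral of $(x^2)'$ over this part is zero. On the part where $x>x_0$, we have $\int pq=\int y(U-\log x_0)_+\ge0$, and we apply Lemma \ref{cal} to the $n+1$ passages through strips. Between strips $2x\le\theta'$, so these times contribute at most $C_n$ to $A$. Altogether,
\[
I_a(X)\ge\Big(\frac23-\frac a2\Big)A-C_n .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
The point $(4\pi,4\pi)$ is attained by $u_1=u_2=\log\frac2{1+|z|^2}$, $\psi_1=\psi_2=0$. For any other point of $\mathscr E$, let $n$ be as in Proposition \ref{minmax}. The function $d$ is nonincreasing, and hence differentiable almost everywhere. Let $a$ be an interior point of differentiability.

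Take $a_m\uparrow a$ and competitors $F_m$ with $\max I_{a_m}\circ F_m\le d(a_m)+(a-a_m)$. Then $\max I_a\circ F_m\to d(a)$. At the points of the image of $F_m$ where $I_a\ge d(a)-(a-a_m)$, we have for large $m$
\[
A=2\,\frac{I_{a_m}-I_a}{a-a_m}\le2|d'(a)|+5=:A_0 .
\]
Give $\M$ the complete Riemannian metric $\|\cdot\|_{L^2}^2+dA(\cdot)^2$, in which $A$ is $1$-Lipschitz. Suppose that for some small $\eta>0$ the gradient of $I_a$ in this metric had norm at least $\eta$ on $\{A\le A_0+1,\ |I_a-d(a)|\le\eta\}$. Follow the unit speed negative gradient flow, cut off outside this set, for time $\frac12$. This would fix the boundary values and push $F_m$ below the level $d(a)$ for large $m$, a contradiction.

So there are points $X_m$ with $A(X_m)\le A_0+1$ and $I_a(X_m)\to d(a)$ at which this gradient tends to zero. The last property means that $dI_a-l_m\,dA\to0$ in the original norm for some $l_m\to0$. In other words, $\|dI_{a+2l_m}(X_m)\|\to0$. By Lemma \ref{PS}, $I_a$ has a critical point at the level $d(a)$.

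Now let $a\to1$ through points of differentiability. Lemmas \ref{area} and \ref{PS} give a critical point of $I_1$. Through \eqref{ansatz}, it defines a solution of \eqref{sT} on $\R^2\setminus\{0\}$ with $\psi_1\not\equiv0$. As $t\to-\infty$, $(p,q)\to(1,1)$ exponentially and $\rho=O(e^t)$. So $u_1,u_2,\psi_1$ are bounded near the origin. They therefore solve \eqref{sT} in distributions on $\R^2$, and they are smooth by elliptic regularity. The energy is $2\pi\int(x^2+y+\rho^2)\,dt<\infty$. Furthermore,
\[
\beta_i=2\pi\big(v_i(-\infty)-v_i(+\infty)\big),
\]
which equals $2\pi(1+\nu)$ for $i=1$ and $2\pi(1+\mu)$ for $i=2$, as prescribed. Finally, $\int_{\R^2}e^{2u_1}=2\pi A\ge4\pi(n+1)$ by Lemma \ref{adm} c).
\qed

\section{Blow-up values}

In this section we rescale the entire solutions to obtain blow-up sequences.

\medskip
\noindent{\bf Proof of Theorem \ref{blow}:}
Take the rotationally symmetric entire solution with masses $(\alpha_1,\alpha_2)$ from the proof of Theorem \ref{main}. If $N>2$, solve the rotationally symmetric initial value problem for \eqref{sT} with the same values of $u_1,u_2,\psi_1,\psi_2$ at the origin, and with $\psi_k=0$ and $u_k(0)=-L$ for $k\ge3$. In the unknowns $u_k+L$ for $k\ge3$, this is a Volterra system that depends continuously on the parameter $e^{-2L}\ge0$. At parameter zero its solution is global.

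For each integer $j$ we can therefore choose $L$ so large that the solution exists on $\overline B_j$, the fields $u_1,u_2,\psi_1,\psi_2$ differ there from the original ones by at most $e^{-j}$, and $u_k\le-j$ for $k\ge3$. If $N=2$, we use the original solution for every $j$. Put
\[
u_k^j(z)=u_k(jz)+\log j,\qquad\psi_k^j(z)=\sqrt j\,\psi_k(jz).
\]
These fields solve \eqref{sT} on $\overline B_1$, have bounded energy, and have radial scalar parts. We have $u_1^j(0)\to\infty$. Away from the origin the spinors are locally bounded, and all $u_k^j$ tend to $-\infty$ locally uniformly because $\beta_1,\beta_2>2\pi$. By scale invariance, the masses in every fixed $B_r$ converge to $(\alpha_1,\alpha_2,0,\dots,0)$.
\qed

\begin{thebibliography}{LWYZ}

\bibitem[Bo]{Bo} P. Bolle, On the Bolza problem, J. Differential Equations 152 (1999), 274--288.

\bibitem[CLMP]{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, Comm. Math. Phys. 143 (1992), 501--525.

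\bibitem[CSW]{CSW} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997), 59--105.

\bibitem[HZ]{HZ} M. Han and C. Zhou, On the super-Liouville equations on the sphere, arXiv:2509.16712.

\bibitem[Je]{Je} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem[JMW]{JMW} A. Jevnikar, A. Malchiodi and R. Wu, Existence results for super-Liouville equations on the sphere via bifurcation theory, arXiv:2003.05340.

\bibitem[JeW]{JeW} A. Jevnikar and R. Wu, Existence results for a super Toda system, arXiv:2203.14951.

\bibitem[JLW]{JLW} J. Jost, C.-S. Lin and G. Wang, Analytic aspects of the Toda system II. Bubbling behavior and existence of solutions, Comm. Pure Appl. Math. 59 (2006), 526--558.

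\bibitem[JW]{JW} J. Jost and G. Wang, Classification of solutions of a Toda system in $\R^2$, Int. Math. Res. Not. (2002), 277--290.

\bibitem[JWZ]{JWZ} J. Jost, G. Wang and C. Zhou, Super-Liouville equations on closed Riemann surfaces, Comm. Partial Differential Equations 32 (2007), 1103--1128.

\bibitem[JWZZ]{JWZZ} J. Jost, G. Wang, C. Zhou and M. Zhu, Energy identities and blow-up analysis for solutions of the super Liouville equation, J. Math. Pures Appl. 92 (2009), 295--312.

\bibitem[JZZ]{JZZ} J. Jost, C. Zhou and M. Zhu, The super-Toda system and bubbling of spinors, J. Funct. Anal. 276 (2019), 410--446. Numbering refers to arXiv:1709.00593.

\bibitem[LWYZ]{LWYZ} C.-S. Lin, J. Wei, W. Yang and L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018), 873--898.

\bibitem[LWY]{LWY} C.-S. Lin, J. Wei and D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, Invent. Math. 190 (2012), 169--207.

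\bibitem[O]{O} M. A. Olshanetsky, Supersymmetric two-dimensional Toda lattice, Comm. Math. Phys. 88 (1983), 63--76.

\bibitem[PT]{PT} A. Poliakovsky and G. Tarantello, On non-topological solutions for planar Liouville systems of Toda-type, arXiv:1508.00149.

\bibitem[S1]{S1} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.

\bibitem[S2]{S2} M. Struwe, Variational Methods, 4th edition, Springer, 2008.

\end{thebibliography}

\end{document}
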